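\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mpar}{m_{\parallel}}
\DeclareMathOperator{\curl}{curl}

\title[Skyrmion collapse in the Heisenberg model]{The collapse barrier and the collapse threshold of skyrmions in the Heisenberg model with antisymmetric exchange}
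\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the classical Heisenberg ferromagnet on a planar lattice, with a Dzyaloshinskii--Moriya interaction of small strength $\kappa$, an applied field and an easy-axis anisotropy. The configuration space is connected, so skyrmions have no topological protection. We prove two predictions about their collapse, which so far rested on trial functions and numerics. First, metastable skyrmions exist, and the energy level at which they can be unwound tends to the universal value $4\pi$, with an explicit correction of order $\kappa^{2/3}$. Second, there is a sharp collapse threshold: when field plus anisotropy exceeds an explicit multiple of $\kappa^{4/3}/|\log\kappa|$, while remaining small, the uniform state is the only stable state with energy below $8\pi-o(1)$. The results hold on every planar Bravais lattice with finite-range ferromagnetic exchange, and assume no symmetry of the states or of the collapse paths.
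\end{abstract}

\subjclass{49J35; 58E20; 82D40}
\keywords{Heisenberg model, Dzyaloshinskii--Moriya interaction, magnetic skyrmions, energy barrier, discrete harmonic maps}

\maketitle

\section{Introduction and motivation}

This paper concerns the metastable states of the lattice energy
\begin{equation}\label{eq:E}
\cE(m):=\cF(m)+\kappa\cH(m)+\cV(m),
\end{equation}
where $m:\Lambda\to\Sp$ is a spin configuration on a Bravais lattice $\Lambda\subset\R^2$ and
\begin{align}
\cF(m)&:=\frac14\sum_{x\in\Lambda}\sum_{z\in Z}J_z\,|m(x+z)-m(x)|^2,\notag\\
\cH(m)&:=\frac12\sum_{x\in\Lambda}\sum_{z\in Z}d_z\cdot\big(m(x+z)\times m(x)\big),\label{eq:H}\\
\cV(m)&:=\sum_{x\in\Lambda}\Big(h\,(1-m_3(x))+\frac k2\,(1-m_3(x)^2)\Big).\notag
\end{align}
Here $Z\subset\Lambda$ is a finite set of bonds. The term $\cF$ is the symmetric exchange energy. The term $\cH$ is the antisymmetric exchange energy, or Dzyaloshinskii--Moriya interaction (DMI), and $\kappa>0$ is its strength. The term $\cV$ accounts for an applied field $h\geqslant0$ and an easy-axis anisotropy $k\geqslant0$ along $e:=(0,0,1)$. We set $\mu^2:=h+k$ and assume $\mu>0$.

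Our aim is to determine, for small $\kappa$, when \eqref{eq:E} has a metastable skyrmion, and how much energy is needed to destroy it. For nearest neighbors on $\mathbb Z^2$, with $J_z=1$ and $d_z=z$, the answers are as follows. The skyrmion ceases to exist at
\begin{equation}\label{eq:introfield}
h+k=\Big(9\,\big(\tfrac{3}{128}\big)^{1/3}+o(1)\Big)\frac{\kappa^{4/3}}{\log(1/\kappa)}.
\end{equation}
Far below this threshold, in the ferromagnetic phase, the lowest energy level at which the skyrmion can be deformed into the uniform state $e$ is
\begin{equation}\label{eq:introlevel}
4\pi\Big(1-3\,\big(\kappa^2/6\big)^{1/3}+o(\kappa^{2/3})\Big).
\end{equation}

\subsection{Outline}
The rest of this section describes the physical background and earlier work. Section~\ref{sec:results} contains the hypotheses and the theorems. In Section~\ref{sec:exp} we expand the energy near a harmonic map. Section~\ref{sec:stable} describes all stable states with energy below $8\pi$. The barrier and the threshold are obtained in Section~\ref{sec:barrier}.

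\subsection{Physics context: topological protection on a lattice}
In the continuum theory of micromagnetism, a skyrmion is a local minimizer of degree $\pm1$. The degree prevents it from being deformed into the uniform state, and it survives in arbitrarily strong fields. Both statements fail in a crystal. The spins can be rotated one at a time, so every configuration is connected to $e$. Simulations show that skyrmions collapse at a finite field \cite{Leonov}, and that below this field they decay by thermal activation over a finite barrier. The barrier enters exponentially in their lifetime, and computing it is a central task in the physics of these textures \cite{BUJ,HRM,Potkina}.

\subsection{The formal reduction to one parameter}
The Belavin--Polyakov profiles \cite{BP} are the maps $R\Phi_{a,\lambda}$, where $R\in O(3)$, $a\in\R^2$, $\lambda>0$ and
\[
\Phi_{a,\lambda}(x):=\Phi\Big(\frac{x-a}{\lambda}\Big),\qquad \Phi(y):=\frac{(-2y_2,\,2y_1,\,|y|^2-1)}{1+|y|^2}.
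\]
All of them have Dirichlet energy $\frac12\int|\nabla\Phi|^2=4\pi$. Inserting into \eqref{eq:E} the profile $\Phi_{a,\lambda}$, truncated at distance $1/\mu$, one finds for $1\ll\lambda\ll1/\mu$
\begin{equation}\label{eq:formal}
\cE\approx4\pi\Big(1-\frac{\alpha}{\lambda^2}-2\kappa\lambda+\mu^2\lambda^2\log\frac1{\mu\lambda}\Big),\qquad \alpha:=\frac1{24}\sum_{z\in Z}J_z|z|^4 .
\end{equation}
The lattice correction $\alpha/\lambda^2$ was computed, for the square lattice, by Cai, Chudnovsky and Garanin \cite{CCG}. Derras-Chouk, Chudnovsky and Garanin \cite{DCG,DCG2} used a reduced energy of this form to predict the collapse field, at which the local minimum and the local maximum in $\lambda$ merge. Heil, Rosch and Masell \cite{HRM} combined an effective continuum theory with computed collapse paths. They predicted that the saddle point energy of a large chiral skyrmion approaches a universal limit from below, and gave analytic expressions for the saddle. The limit $4\pi$ was also observed in the computations of \cite{Potkina}.

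Thus the formulas we prove were anticipated in the physics literature. However, \eqref{eq:formal} describes a single curve in configuration space. It does not exclude other metastable states or cheaper paths. This is a real concern, because defects at the lattice scale can cost less than $4\pi$: on $\mathbb Z^2$, reversing one spin has exchange energy $8$.

\subsection{State of the art and contributions of the present work}
The continuum theory is well developed. Melcher \cite{Melcher} proved existence of chiral skyrmions. Bernand-Mantel, Muratov and Simon \cite{BMS} determined their profile and energy in the conformal limit. Uniqueness and radial symmetry were recently obtained in \cite{DMSS,Li}. These works minimize in a fixed homotopy class and therefore do not see collapse. The lifetime theory of \cite{BMSl} is based on a formal reduction of the continuum stochastic dynamics.

On the microscopic side, Davoli, Di Fratta and Giorgio \cite{DDG} derived the local DMI energy as a $\Gamma$-limit of two-point antisymmetric interactions. Briani, Cicalese and Kreutz \cite{BCK} studied the concentration of a discrete topological charge in a model of baby Skyrme type. Ward \cite{Ward} restored topological stability on a lattice by modifying the exchange energy. For the Heisenberg energy \eqref{eq:E} we know of no earlier proof of the limit $4\pi$, of the order of the collapse field, or even of the existence of a metastable skyrmion.

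Our proofs rest on two uses of the M\"obius group. For the barrier, we show that every collapse path contains a configuration whose conformal barycenter vanishes at a prescribed scale. Hersch's argument \cite{Hersch} then forces this configuration to be close to a Belavin--Polyakov profile. The barycenter is linear in $m$ and is defined in the presence of lattice defects, so no discrete degree is needed. For the threshold, the missing dilations of the lattice are replaced by M\"obius dilations of the target sphere. They give an exact virial identity, which we evaluate after a bubbling analysis on the lattice.

\subsection*{Notation}
We identify $\R^2$ with $\R^2\times\{0\}$ and write $\mpar:=(m_1,m_2,0)$ and $y^\perp:=(-y_2,y_1)$. Unlabeled sums run over $x\in\Lambda$, and $\sum_A$ runs over $\Lambda\cap A$. The norm of $\ell^p(\Lambda)$ is $\|\cdot\|_p$, and $\|\cdot\|:=\|\cdot\|_2$. With $\delta_zu(x):=u(x+z)-u(x)$ we set
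\[
Du\cdot Dw:=\frac12\sum_zJ_z\,\delta_zu\cdot\delta_zw,\qquad
\Delta_Ju:=\sum_zJ_z\,\delta_zu,\qquad
\curl_du:=\frac12\sum_zd_z\times\delta_zu ,
\]
and $|Du|^2:=Du\cdot Du$. Thus $\cF(m)=\frac12\|Dm\|^2$. We also use the weights
\[
\omega(y):=|\nabla\Phi(y)|^2=\frac{8}{(1+|y|^2)^2},\qquad
\omega_{a,\lambda}(x):=\frac1{\lambda^2}\,\omega\Big(\frac{x-a}\lambda\Big),\qquad
\|u\|_\omega^2:=\sum\omega_{a,\lambda}|u|^2 .
\]
Asymptotic statements refer to sequences of parameters and configurations. We omit the index and do not relabel subsequences. Positive constants $c,C$ do not depend on the index.

\section{Statement of main results}\label{sec:results}

For $\Omega\subseteq\Lambda$ we consider the configuration space
\[
\cX(\Omega):=\{m:\Lambda\to\Sp\ :\ m-e\in\ell^2,\ m=e\text{ on }\Lambda\setminus\Omega\},\qquad \cX:=\cX(\Lambda),
\]
with the $\ell^2$ distance. On $\cX$ we read \eqref{eq:H} with $m-e$ in place of $m$. This makes the series absolutely convergent, and changes nothing when $m-e$ has finite support.

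We call $m$ \emph{stable} if, for every finitely supported $\xi:\Lambda\to\R^3$, the energy of
\begin{equation}\label{eq:variation}
m^t:=\frac{m+t\xi}{|m+t\xi|}
\end{equation}
has zero first derivative and nonnegative second derivative at $t=0$. Local minimizers in $\cX$ are stable. The \emph{collapse level} of $m\in\cX(\Omega)$ is
\[
\cC(m):=\inf\Big\{\max_{s\in[0,1]}\cE(m_s)\ :\ s\mapsto m_s\in\cX(\Omega)\text{ is a continuous path from }m\text{ to }e\Big\}.
\]
The activation energy of $m$ is $\cC(m)-\cE(m)$.

\subsection*{The exchange couplings}
The lattice $\Lambda$ has cells of unit area. Throughout the paper the couplings are fixed and satisfy the following hypotheses.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The set $Z=-Z\subset\Lambda\setminus\{0\}$ is finite and generates $\Lambda$.
\item\label{K2} $J_z=J_{-z}>0$ and $\sum_zJ_z\,z\otimes z=2I$.
\item\label{K3} $d_z=-d_{-z}\in\R^2$ and $\sum_zd_z\otimes z=2I$.
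\end{enumerate}

\begin{remark}[On Hypotheses \ref{K2} and \ref{K3}]
The moment condition in \ref{K2} can always be achieved by a linear change of coordinates and a choice of the energy unit. The first moment of an odd kernel determines the continuum DMI (cf.~\cite{DDG}), and \ref{K3} selects the density $m\cdot\curl m$. Interfacial DMI reduces to this case by rotating all spins by $\pi/2$ about $e$. In particular, the usual square and triangular lattice models are covered.
\end{remark}

\subsection*{The sample and the parameters}
We work under one of the following two assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Omega=\Lambda$ and $\mu\geqslant C_0\kappa$. The constant $C_0$ depends only on the couplings and is fixed at the end of Section~\ref{sec:stable}.
\item\label{A2} $\Omega$ is any finite set containing $\Lambda\cap B_{1/\mu}(0)$, and for a fixed $\theta\in(0,1)$
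\begin{equation}\label{eq:S}
\cQ:=\theta(\cF+\cV)+\kappa\cH\geqslant0\quad\text{on }\cX .
\end{equation}
\end{enumerate}
Condition \eqref{eq:S} says that $e$ remains a ground state when $\kappa$ is increased to $\kappa/\theta$. It therefore covers the whole ferromagnetic phase, away from its boundary. If $d_z=J_zz$, it holds whenever $2\kappa\leqslant\theta\mu$.

The natural length, energy and field parameters in \eqref{eq:formal} are
\[
\lambda_0:=\Big(\frac\alpha\kappa\Big)^{1/3},\qquad
\ep:=\kappa\lambda_0=\frac{\alpha}{\lambda_0^2}=\alpha^{1/3}\kappa^{2/3},\qquad
\tau:=\frac{\alpha^{1/3}\mu^2\log(1/\kappa)}{3\kappa^{4/3}} .
\]
We define
\[
f_\tau(t):=-t^{-2}-2t+\tau t^2,\qquad \tau_c:=3\cdot4^{-4/3}.
\]
Then $f_\tau'(t)=2(t^{-3}+\tau t-1)$ and $\inf_{t>0}(t^{-3}+\tau t)=(\tau/\tau_c)^{3/4}$. For $0<\tau<\tau_c$, the function $f_\tau$ has exactly two critical points on $(0,\infty)$: a local maximum $t_-$ and a local minimum $t_+>t_-$. For $\tau=0$ it has only the maximum $t_-=1$, with $f_0(1)=-3$. In all cases $f_\tau(t_-)=-t_--2t_-^{-2}<0$.

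\begin{theorem}[Existence of skyrmions and the collapse barrier]\label{thm:barrier}
Let $\kappa\to0$ and $\tau\to\tau_*\in[0,\tau_c)$. Write $f:=f_{\tau_*}$ and let $t_\pm$ be its critical points. Assume \ref{A1} or \ref{A2}. Then, for small $\kappa$, the energy $\cE$ has a local minimizer $m^*\neq e$ in $\cX(\Omega)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Barrier)} One has $\cE(m^*)\leqslant\cC(m^*)-c\ep$ and
\[
\cC(m^*)=4\pi\big(1+\ep f(t_-)\big)+o(\ep).
\]
\item \textup{(Transition state)} Every path from $m^*$ to $e$ along which $\cE\leqslant\cC(m^*)+o(\ep)$ contains a configuration $m$ such that $\|D(m-\Phi_{a,t_-\lambda_0})\|\to0$ for suitable centers $a$.
\item \textup{(The skyrmion)} If $\Omega=\Lambda$ and $\tau_*>0$, then $\|D(m^*-\Phi_{a,t_+\lambda_0})\|\to0$ for suitable centers $a$, and
\[
\cC(m^*)-\cE(m^*)=4\pi\ep\big(f(t_-)-f(t_+)\big)+o(\ep).
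\]
\end{enumerate}
\end{theorem}

The restriction $\tau_*<\tau_c$ is optimal on the whole lattice.

\begin{theorem}[The collapse threshold]\label{thm:threshold}
For every $\eta>0$ there is $C_\eta>0$ such that the following holds whenever $C_\eta\kappa\leqslant\mu\leqslant1/C_\eta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tau\leqslant\tau_c-\eta$, then $\cE$ has a local minimizer $m\neq e$ in $\cX$ with $\cE(m)<4\pi$.
\item If $\tau\geqslant\tau_c+\eta$, then $e$ is the only stable $m\in\cX$ with $\cE(m)\leqslant8\pi-\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}[The micromagnetic regime]
Letting the lattice spacing tend to zero at fixed micromagnetic constants means $\kappa\to0$ with $\mu/\kappa$ fixed. Then $\tau_*=0$ and
\[
\cC(m^*)=4\pi\big(1-3\alpha^{1/3}\kappa^{2/3}\big)+o(\kappa^{2/3}).
\]
To this order the collapse level does not depend on field or anisotropy, and it depends on the lattice only through $\alpha$. The activation energy stays bounded away from zero in this regime; see Remark~\ref{rem:depth}. For nearest neighbors on $\mathbb Z^2$ one has $\alpha=1/6$, which gives \eqref{eq:introfield} and \eqref{eq:introlevel}.
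\end{remark}

\begin{remark}[On the scope of the results]
Some upper bound on $\mu$ is needed in Theorem~\ref{thm:threshold}(ii), since strong anisotropy stabilizes a single reversed spin. The bound $8\pi-\eta$ excludes states made of several skyrmions, about which we make no claim. Frustrated exchange and dipolar interactions are not covered.
\end{remark}

Both theorems use the following description of stable states. It shows in particular that a skyrmion cannot have radius smaller than $(1-o(1))\lambda_0$.

\begin{theorem}[Structure of stable states]\label{thm:structure}
Let $\mu\to0$ and $\kappa/\mu\to0$. Let $m\in\cX\setminus\{e\}$ be stable, with $\limsup\cE(m)<8\pi$. Along a subsequence there are $a\in\R^2$, $\lambda>0$ and $R\in O(3)$, with $\lambda\to\infty$, $\mu\lambda\to0$ and $Re\to e$, such that $v:=m-R\Phi_{a,\lambda}$ satisfies
\[
\|v\|_\infty\to0,\qquad\|Dv\|^2=O(\kappa\lambda),\qquad\|v\|^2_\omega=o(\kappa\lambda).
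\]
Moreover,
\begin{equation}\label{eq:balance}
\frac{\alpha}{\lambda^3}+\mu^2\lambda\log\frac1{\mu\lambda}\leqslant(1+o(1))\,\kappa .
\end{equation}
\end{theorem}

\section{The energy near a Belavin--Polyakov profile}\label{sec:exp}

\subsection{Elementary estimates}
The operator $\curl_d$ is symmetric on $\ell^2$ and exchanges in-plane and vertical vector fields. Hence
\begin{equation}\label{eq:H2}
\cH(m)=\sum(m-e)\cdot\curl_dm=2\sum\mpar\cdot\curl_dm,\qquad|\mpar\cdot\curl_dm|\leqslant C|\mpar||Dm_3| .
\end{equation}
Also, $\frac12\mu^2\|\mpar\|^2\leqslant\cV(m)\leqslant\frac12\mu^2\|m-e\|^2$. As in \cite{DDG}, Young's inequality bounds the antisymmetric term by the symmetric term and an $\ell^2$ term:
\begin{equation}\label{eq:dom}
\kappa|\cH(m)|\leqslant C\kappa\|\mpar\|\|Dm\|\leqslant C\frac\kappa\mu\big(\cF(m)+\cV(m)\big).
\end{equation}
From $m\cdot\delta_zm=-\frac12|\delta_zm|^2$ and $\delta_zm_3=m_3^2\,\delta_zm_3+|\mpar|^2\delta_zm_3$ we obtain
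\begin{equation}\label{eq:m3}
|Dm_3|\leqslant C\big(|\mpar||Dm|+|Dm|^2\big).
\end{equation}
By \ref{K1}, the discrete Sobolev inequality $\|w\|\leqslant C\sum|Dw|$ holds for $w\in\ell^2$. We apply it to $1-m_3$, as done in the continuum in \cite{BMS}, and to $|u|^2$ and $|u|^3$ for $u\in\ell^2$. This gives
\begin{gather}
\|m-e\|\leqslant C(1+\cF(m))(1+\|\mpar\|),\label{eq:l2}\\
\|u\|_4^2\leqslant C\|u\|\|Du\|,\qquad\|u\|_6^3\leqslant C\|u\|\|Du\|^2.\label{eq:GN}
\end{gather}

The M\"obius dilations of $\Sp$ with poles $\pm e$ are generated by the vector field
\[
Y(m):=e-m_3m,\qquad|Y(m)|=|\mpar| .
\]
If two spins $m,m'$ move along $Y$, a direct computation gives
\begin{equation}\label{eq:mob}
\frac{\mathrm d}{\mathrm dt}|m-m'|^2=-(m_3+m_3')\,|m-m'|^2 .
\end{equation}
Note also that $Y(\Phi_{a,\lambda})=-\lambda\,\partial_\lambda\Phi_{a,\lambda}$.

\subsection{Passage to the continuum}
Through $\Phi$ we identify $\R^2\cup\{\infty\}$ with $\Sp$. This preserves the Dirichlet integral, and $\omega\de y$ becomes twice the area measure. Given centers $a$ and scales $r\to\infty$, we regard a function $u$ on $\Lambda$ as a function of $y=(x-a)/r$ that is constant on lattice cells. We denote by $Iu$ its piecewise affine interpolation on a fixed $\Lambda$-periodic triangulation. By \ref{K1} and convexity,
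\begin{equation}\label{eq:interp}
\|\nabla Iu\|_{L^2(\mathrm dx)}+\|Iu-u\|_{L^2(\mathrm dx)}\leqslant C\|Du\|,\qquad\|Iu\|_{L^2(\mathrm dx)}\leqslant\|u\| .
\end{equation}

\begin{lemma}\label{lem:limit}
The following statements hold along subsequences.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $r=\lambda\to\infty$. Suppose that each $u$ is bounded and that $\|Du\|+|\sum\omega_{a,\lambda}u|\leqslant C$. Then there is $u_\infty\in H^1(\Sp)$ such that $u\to u_\infty$ in $L^2(\omega\de y)$ and $\lambda\delta_zu\rightharpoonup z\cdot\nabla u_\infty$ in $L^2(\mathrm dy)$. In particular, $\|u\|^2_\omega\to\int\omega|u_\infty|^2$, and $\int_U|\nabla u_\infty|^2\leqslant\liminf\sum_{a+\lambda U}|Du|^2$ for every open set $U$.
\item Let $r\to\infty$. Suppose that $u$, $r|Du|$ and $r^2\Delta_Ju$ are locally uniformly bounded for $y$ in an open set $U$. Then there is $u_\infty\in C^1(U)$ such that $u\to u_\infty$ and $r\delta_zu\to z\cdot\nabla u_\infty$ locally uniformly in $U$.
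\end{enumerate}
In both cases $r^2\Delta_Ju\to\Delta u_\infty$ in distributions.
\end{lemma}

\begin{proof}
(i) The weight $\omega_{a,\lambda}$ is at most $8\lambda^{-2}$ and varies by a factor $1+O(1/\lambda)$ on each cell. By \eqref{eq:interp}, the quantities $\sum\omega_{a,\lambda}u$ and $\int\omega_{a,\lambda}Iu$ therefore differ by at most $C\lambda^{-1}(\|Du\|+\|Iu\|_{L^2(\omega\,\mathrm dy)})$. The Poincar\'e inequality on $\Sp$ then bounds $Iu$ in $H^1(\Sp)$, and Rellich's theorem gives the strong convergence. The difference quotients are bounded in $L^2$, and summation by parts against test functions identifies their limits. The lower bound follows from weak lower semicontinuity and \ref{K2}.

(ii) By \cite[Theorem~4.4.4]{LL}, $\Delta_J$ has a fundamental solution with $\Gamma(x)=c_1\log|x|+c_2+O(|x|^{-2})$. Hence its first differences are $O((1+|x|)^{-1})$ and its second differences are $O((1+|x|)^{-2})$. Let $w$ be the product of $u$ with a smooth cutoff in $y$ supported in $U$. Then $w$ is supported in a ball of radius $Cr$, $|\Delta_Jw|\leqslant Cr^{-2}$, and $w=\Gamma*\Delta_Jw$. Consequently
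\[
r|\delta_zw(x)-\delta_zw(x')|\leqslant C\,\frac{|x-x'|}r\log\Big(2+\frac r{|x-x'|}\Big),
\]
and the Arzel\`a--Ascoli theorem applies. The last assertion follows from summation by parts and \ref{K2}.
\end{proof}

\subsection{The symmetric exchange energy}
For the rest of this section we write
\[
\varphi:=R\Phi_{a,\lambda},\qquad v:=m-\varphi,\qquad\text{so that}\qquad\varphi\cdot v=-\tfrac12|v|^2 .
\]

\begin{lemma}\label{lem:exchange}
Uniformly in $m\in\cX$, $R\in O(3)$, $a\in\R^2$ and $\lambda\geqslant1$,
\begin{align}
\cF(\varphi)&=4\pi(1-\alpha\lambda^{-2})+O(\lambda^{-4}),\label{eq:Fphi}\\
\cF(m)&=\cF(\varphi)+\tfrac12\|Dv\|^2-\tfrac12\|v\|^2_\omega+O(\lambda^{-2}\|v\|_\omega),\label{eq:Fm}\\
\sum m_3|Dm|^2&=8\pi\alpha\lambda^{-2}\,e\cdot Re+\sum m_3|Dv|^2\notag\\
&\qquad+O\big(\lambda^{-4}+\|v\|_\omega(\lambda^{-2}+\|v\|_\omega+\|Dv\|)\big).\label{eq:Gm}
\end{align}
\end{lemma}

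\begin{proof}
\textsc{Step 1. The profile.} We have
\begin{equation}\label{eq:chord}
|\delta_z\varphi(x)|^2=\frac{4\lambda^2|z|^2}{(\lambda^2+|x-a|^2)(\lambda^2+|x+z-a|^2)} .
\end{equation}
As functions of $y=(x-a)/\lambda$, both $\lambda^2|D\varphi|^2$ and $\lambda^2|D\varphi|^2\varphi$ have all derivatives bounded in $L^1$, uniformly in $\lambda\geqslant1$. By Poisson summation, $\sum|D\varphi|^2$ and $\sum|D\varphi|^2\varphi$ equal the corresponding integrals up to $O(\lambda^{-4})$. The identity $(AB)^{-1}=\int_0^1(sA+(1-s)B)^{-2}\de s$ gives
\[
\bar F(\lambda):=\frac12\int|D\varphi|^2\de x=\pi\sum_zJ_z|z|^2\int_0^1\frac{\mathrm ds}{1+s(1-s)|z|^2/\lambda^2}.
\]
Since $\sum_zJ_z|z|^2=4$, this proves \eqref{eq:Fphi}. The in-plane part of $\int|D\Phi_{a,\lambda}|^2\Phi_{a,\lambda}\de x$ vanishes by oddness about $a$. By \eqref{eq:mob}, its third component is $\lambda\bar F'(\lambda)$. Thus
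\begin{equation}\label{eq:Gphi}
\sum|D\varphi|^2\varphi=8\pi\alpha\lambda^{-2}Re+O(\lambda^{-4}).
\end{equation}

\smallskip\noindent\textsc{Step 2. The perturbation.} The map $\Phi$ is harmonic and conformal, and $|\nabla^j\Phi|\leqslant C_j(1+|y|)^{-j-1}$ for $j\geqslant1$. By Taylor's formula and \ref{K2}, up to errors $O(\lambda^{-2}\omega_{a,\lambda})$,
\begin{equation}\label{eq:taylor}
-\Delta_J\varphi=\omega_{a,\lambda}\varphi,\qquad|D\varphi|^2=\omega_{a,\lambda},\qquad\sum_zJ_z\,\delta_z\varphi_3\,\delta_z\varphi=\omega_{a,\lambda}(e-\varphi_3\varphi).
\end{equation}
We may sum by parts, because $v$ is bounded and $|D\varphi|$ decays like $|x|^{-2}$. We get
\[
\sum D\varphi\cdot Dv=-\sum v\cdot\Delta_J\varphi=-\tfrac12\|v\|_\omega^2+O(\lambda^{-2}\|v\|_\omega),
\]
which is \eqref{eq:Fm}. Next,
\[
m_3|Dm|^2=\varphi_3|D\varphi|^2+m_3|Dv|^2+2v_3\,D\varphi\cdot Dv+\big[v_3|D\varphi|^2+2\varphi_3\,D\varphi\cdot Dv\big].
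\]
The third term sums to $O(\|v\|_\omega\|Dv\|)$. By \eqref{eq:taylor}, the bracket sums to
\[
\sum v\cdot\Big(|D\varphi|^2e-2\varphi_3\Delta_J\varphi-\sum_zJ_z\,\delta_z\varphi_3\,\delta_z\varphi\Big)=3\sum\omega_{a,\lambda}\,\varphi_3\,\varphi\cdot v+O(\lambda^{-2}\|v\|_\omega).
\]
The last sum is $O(\|v\|_\omega^2)$. Together with \eqref{eq:Gphi}, this proves \eqref{eq:Gm}.
\end{proof}

We shall use the known spectral gap at $\Phi$; see \cite{BMS}. The \emph{conformal fields} on $\Sp$ form the six-dimensional space spanned by $\xi\times\Phi$ and $\xi-(\xi\cdot\Phi)\Phi$, with $\xi\in\R^3$. If $w\in H^1(\Sp;\R^3)$ satisfies $w\cdot\Phi=0$ and is orthogonal in $L^2(\omega\de y)$ to the conformal fields, then
\begin{equation}\label{eq:gap}
\int|\nabla w|^2\geqslant3\int\omega|w|^2 .
\end{equation}
Indeed, for a tangent field the left-hand side is the quadratic form of the Hodge Laplacian on $\Sp$. Its eigenvalues are $j(j+1)$ with $j\geqslant1$, and the conformal fields are the eigenspace for $j=1$.

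\subsection{The potential and the antisymmetric exchange energy}
We set
\[
\sigma^2:=\|Dv\|^2+\mu^2\|\mpar\|^2,\qquad\ell:=\log\frac1{\mu\lambda},\qquad\gamma(R):=\frac{R_{11}+R_{22}}2\leqslant1 .
\]

\begin{lemma}\label{lem:lower}
Let $\lambda\to\infty$, $\mu\lambda\to0$ and $\kappa\leqslant C\mu$. Let $m\in\cX$ satisfy $\cF(m)\leqslant C$, $\|v\|_\omega\to0$ and $(\kappa/\mu)\|Dv\|\to0$. Then, eventually,
\begin{align}
\mu\lambda\sqrt{8\pi\ell}&\leqslant\mu\|\mpar\|+\big(C|Re-e|+o(1)\big)\sigma,\label{eq:tail}\\
|Re-e|&\leqslant C\sigma(\mu\lambda)^{-1/3}+o(1),\label{eq:tilt}\\
\kappa|\cH(m)|&\leqslant C\kappa\lambda+\sigma^2/8.\label{eq:crude}
\end{align}
If in addition $Re\to e$, then, up to errors $o(\kappa\lambda+\sigma^2)$,
\begin{equation}\label{eq:DMI}
\kappa\cH(m)=-8\pi\gamma(R)\kappa\lambda,\qquad2\kappa\sum Y(m)\cdot\curl_dm=8\pi\gamma(R)\kappa\lambda .
\end{equation}
\end{lemma}

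\begin{proof}
We place the origin at $a$ and write $p:=Re$. Since $\|v\|_\omega\to0$, we have $\|\mpar\|\geqslant c\lambda$. So \eqref{eq:l2} gives $\|m-e\|\leqslant C\|\mpar\|$.

\smallskip\noindent\textsc{Step 1. Proof of \eqref{eq:tail}.} Let $w(x):=\min\{0,\log(\mu\max\{|x|,\lambda\})\}$ and $\psi:=R(\nabla w)^\perp$. Then
\[
\|w\|_{L^2}\leqslant C/\mu,\qquad\|\psi\|_{L^2}^2=2\pi\ell,\qquad\int\psi=0,\qquad\int I\varphi\cdot\psi=4\pi\lambda\ell+O(\lambda).
\]
Integration by parts gives $|\int Iv\cdot\psi|\leqslant C\|Dv\|/\mu$. Since $\psi\cdot p=0$, we have $|\psi_3|\leqslant|p-e||\psi|$. Therefore, by \eqref{eq:interp},
\[
4\pi\lambda\ell-C\lambda-C\|Dv\|/\mu\leqslant\int I(m-e)\cdot\psi\leqslant(1+C|p-e|)\|\mpar\|\sqrt{2\pi\ell}.
\]
As $\ell\to\infty$, this proves \eqref{eq:tail}. In particular $\mu\lambda\sqrt\ell\leqslant C\sigma$.

\smallskip\noindent\textsc{Step 2. Proof of \eqref{eq:tilt}.} Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Put
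\[
u:=m-e-\chi(\mu|x|)(\varphi-p).
\]
Since $|\varphi-p|=2\lambda(\lambda^2+|x|^2)^{-1/2}$, Step 1 gives
\[
\|Du\|\leqslant\|Dv\|+C\mu\lambda\leqslant C\sigma,\qquad\mu\|u\|\leqslant C\mu\|\mpar\|+C\mu\lambda\sqrt\ell\leqslant C\sigma .
\]
By \eqref{eq:GN}, $\|u\|_4^2\leqslant C\sigma^2/\mu$ and $\|u\|_6\leqslant C\sigma\mu^{-1/3}$. On $B_\lambda$ we have $p-e=u-v$. Averaging over $B_\lambda$ yields $|p-e|\leqslant C\lambda^{-1/3}\|u\|_6+C\|v\|_\omega$, which is \eqref{eq:tilt}.

\smallskip\noindent\textsc{Step 3. Proof of \eqref{eq:crude} and \eqref{eq:DMI}.} By \eqref{eq:H2} and \eqref{eq:m3}, both $|\mpar\cdot\curl_dm|$ and $|Y(m)\cdot\curl_dm|$ are at most $C(|\mpar|^2|Dm|+|Dm|^2)$. Let $K\geqslant1$. Outside $B_{K\lambda}$ we have $|\mpar|\leqslant|u|+2\lambda/|x|$, and the $\ell^2$ norm of $|Dm|$ there is at most $C/K+\|Dv\|$. The Cauchy--Schwarz inequality gives
\begin{align*}
\kappa\sum_{|x|\geqslant K\lambda}\big(|\mpar|^2|Dm|+|Dm|^2\big)&\leqslant C\frac\kappa\mu\sigma^2\Big(\frac1K+\|Dv\|\Big)+\frac{C\kappa\lambda}K+C\kappa\\
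&\leqslant\Big(\frac CK+o(1)\Big)(\kappa\lambda+\sigma^2).
\end{align*}
The ball $B_{K\lambda}$ contributes at most $CK\kappa\lambda$ to $\kappa\cH(m)$. A large fixed $K$ gives \eqref{eq:crude}.

Now let $R\to R_\infty$ with $R_\infty e=e$, and put $\varphi_\infty:=R_\infty\Phi$. By Lemma~\ref{lem:limit}(i) and \ref{K3}, $m\to\varphi_\infty$ strongly and $\lambda\curl_dm\rightharpoonup\curl\varphi_\infty$ weakly in $L^2(B_K,\mathrm dy)$. So the two sums over $B_{K\lambda}$, divided by $\lambda$, converge to the corresponding integrals. This is the lattice form of the continuity of antisymmetric exchange under bounded symmetric exchange, cf.~\cite{DDG}. In polar coordinates,
\[
-2\int(\varphi_\infty)_\parallel\cdot\curl\varphi_\infty=2\int Y(\varphi_\infty)\cdot\curl\varphi_\infty=32\pi\gamma(R_\infty)\int_0^\infty\frac{r^3\de r}{(1+r^2)^3}=8\pi\gamma(R_\infty).
\]
Letting $K\to\infty$ proves \eqref{eq:DMI}.
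\end{proof}

\section{Stable states (proof of Theorem~\ref{thm:structure})}\label{sec:stable}

A stable state solves the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
-\Delta_Jm=|Dm|^2m+g,\qquad g:=(I-m\otimes m)\big((h+km_3)e-2\kappa\curl_dm\big),
\end{equation}
where $|g|\leqslant\mu^2+C\kappa|Dm|$. For any $m\in\cX$, the field $Y(m)$ belongs to $\ell^2$. By \eqref{eq:mob},
\begin{equation}\label{eq:P}
\cP(m):=-\mathrm d\cE(m)[Y(m)]=\sum m_3|Dm|^2+\sum(h+km_3)|\mpar|^2-2\kappa\sum Y(m)\cdot\curl_dm .
\end{equation}
Stable states satisfy the virial identity $\cP(m)=0$. If $\kappa/\mu$ is small, Young's inequality gives
\begin{equation}\label{eq:small}
\cP(m)\geqslant\tfrac14\big(\|Dm\|^2+\mu^2\|\mpar\|^2\big)\qquad\text{whenever }m_3\geqslant\tfrac12\text{ on }\Lambda .
\end{equation}
In particular, a stable state other than $e$ has a site at which $m_3<\frac12$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:structure}}]
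By \eqref{eq:dom}, $\limsup(\cF+\cV)(m)<8\pi$. In Steps 1--4 we show that $m$ is uniformly close to a Belavin--Polyakov profile. In Steps 5 and 6 we evaluate the virial identity.

\smallskip\noindent\textsc{Step 1. There is no concentration at the lattice scale.} We claim that $\max|Dm|\to0$. Otherwise, translates of $m$ converge pointwise to a nonconstant $n:\Lambda\to\Sp$. Each stability condition involves finitely many spins, so $n$ is stable for $\cF$. That is,
\[
\sum\big(|D\xi|^2-|Dn|^2|\xi|^2\big)\geqslant0
\]
for all finitely supported $\xi$ with $\xi\cdot n=0$. We use a localized version of the test fields employed on finite graphs in \cite{MTG}. Take $\xi=\zeta\,(e_i-n_in)$, with $\zeta\geqslant0$ finitely supported, and sum over the standard basis $e_1,e_2,e_3$. Write $\zeta':=\zeta(x+z)$ and $b:=n(x)\cdot n(x+z)$. The product of the two tangent projections has trace $1+b^2$, so the result is
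\[
\sum_{x,z}J_z\,\zeta\zeta'(1-b)^2\leqslant\sum_{x,z}J_z\,b\,(\zeta-\zeta')^2\leqslant2\|D\zeta\|^2 .
\]
Logarithmic cutoffs satisfy $\zeta\to1$ pointwise and $\|D\zeta\|\to0$. Hence $b=1$ on every bond and $n$ is constant, a contradiction.

After a translation, $|Dm|$ attains its maximum at $0$. We denote this maximum by $1/\rho$, so that $\rho\to\infty$.

\smallskip\noindent\textsc{Step 2. The first bubble.} Consider any centers and any scales $r\to\infty$ with $\mu r\leqslant1$. Suppose that $r|Dm|$ is locally bounded on $U=\R^2$ or on $U=\R^2\setminus\{0\}$. Since $\kappa r\to0$, Lemma~\ref{lem:limit}(ii) and \eqref{eq:EL} give a limit $n\in C^1(U;\Sp)$ with
\[
-\Delta n=|\nabla n|^2n+(h'+k'n_3)Y(n),\qquad h':=\lim hr^2,\quad k':=\lim kr^2 .
\]
The map $n$ is smooth by elliptic regularity. With $W:=h'(1-n_3)+\frac{k'}2(1-n_3^2)$, it satisfies $\int(\frac12|\nabla n|^2+W)<8\pi$. We need two cases.
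\begin{enumerate}[label=(\alph*)]
\item If $\mu r\to0$, then $n$ is a harmonic map of finite energy. Its point singularities are removable \cite{SU}, so it extends to $\Sp$. Harmonic maps $\Sp\to\Sp$ are rational or anti-rational and have energy $4\pi|\deg n|$ \cite[(11.5)]{EL}. So $n$ is constant or a Belavin--Polyakov profile.
\item If $r=1/\mu$, then $n\equiv\pm e$. Indeed, the tensor $\partial_in\cdot\partial_jn-(\frac12|\nabla n|^2+W)\delta_{ij}$ is integrable and divergence-free in $U$, and its trace is $-2W$. Testing it with the vector field $y$, cut off near $0$ and $\infty$, gives $\int W=0$.
\end{enumerate}

We claim that $\mu\rho\to0$. Otherwise $|Dm|\leqslant C\mu$ along a subsequence, and (b) with arbitrary centers gives $\|\mpar\|_\infty\to0$. Neighboring spins differ by $o(1)$ and $m\to e$ at infinity. Hence $m_3\geqslant\frac12$ everywhere, which contradicts \eqref{eq:small}.

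By (a), at scale $\rho$ and center $0$ the maps $m$ converge to some $n$ with $|\nabla n(0)|=1$. Thus $n=R_\infty\Phi_{a_\infty,\lambda_\infty}$.

\smallskip\noindent\textsc{Step 3. There is no second bubble.} Let $L(x):=\min\{\rho+|x|,1/\mu\}$. We claim that
\begin{equation}\label{eq:grad}
L\,|Dm|\leqslant C\quad\text{on }\Lambda .
\end{equation}
Suppose not. Let $\bar x$ maximize $L|Dm|$ and put $r:=1/|Dm|(\bar x)\geqslant\rho$. Then $r/L(\bar x)\to0$, so $\mu r\to0$ and $|\bar x|/r\to\infty$. As $L$ is $1$-Lipschitz, $r|Dm|\leqslant2$ on $B_{L(\bar x)/2}(\bar x)$. By (a), the limit at scale $r$ and center $\bar x$ is a Belavin--Polyakov profile. For each $K$, the balls $B_{Kr}(\bar x)$ and $B_{K\rho}(0)$ are eventually disjoint. Hence $\liminf\cF(m)\geqslant8\pi$, a contradiction.

Estimate \eqref{eq:grad} has two consequences. First, let $\rho\ll r\ll1/\mu$. The limit at scale $r$ on $\R^2\setminus\{0\}$ has energy below $4\pi$, so it is constant by (a). Thus
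\begin{equation}\label{eq:necksmall}
|\bar x|\,|Dm|(\bar x)\to0\qquad\text{whenever }\rho\ll|\bar x|\ll1/\mu .
\end{equation}
Second, we may apply (b) with center $0$, or with centers at distance $\gg1/\mu$ from $0$. It shows that $\mpar\to0$ uniformly on $\{|x|\geqslant1/(K\mu)\}$, for every $K$. By connectedness, as in Step 2,
\begin{equation}\label{eq:outer}
m\to e\quad\text{uniformly on }\{|x|\geqslant1/(K\mu)\}\text{ for every }K .
\end{equation}

\smallskip\noindent\textsc{Step 4. There is no neck.} Let
\[
q(x):=\Big(\frac{\rho}{\rho+|x|}\Big)^{1/2}+\big(\mu(\rho+|x|)\big)^{1/2}.
\]
We claim that
\begin{equation}\label{eq:neck}
(\rho+|x|)\,|Dm|(x)\leqslant Cq(x)\qquad\text{for }|x|\leqslant1/\mu .
\end{equation}
Suppose that the maximum of $(\rho+|x|)|Dm|/q$ over this ball tends to infinity, and let it be attained at $\bar x$. By \eqref{eq:grad}, $q(\bar x)\to0$, so $r:=|\bar x|$ satisfies $\rho\ll r\ll1/\mu$. Put $\beta:=(\rho+r)|Dm|(\bar x)$. Then $\beta\to0$ by \eqref{eq:necksmall}, while $\beta\geqslant q(\bar x)\geqslant(\mu r)^{1/2}$.

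Let $u:=(m-m(\bar x))/\beta$ and $y=x/r$. By maximality and \eqref{eq:EL}, on compact subsets of $\R^2\setminus\{0\}$,
\[
r|Du|\leqslant C\big(|y|^{-1/2}+|y|^{-3/2}\big),\qquad r^2|\Delta_Ju|=O\big(\beta+\mu^2r^2/\beta+\kappa r\big)\to0 .
\]
By Lemma~\ref{lem:limit}(ii), $u$ converges to a nonconstant harmonic function on $\R^2\setminus\{0\}$. The gradient bound leaves only one term in its Laurent expansion, so the limit is $b\log|y|+\mathrm{const}$ with $b\in\R^3\setminus\{0\}$. Let $p:=\lim m(\bar x)$. Since $m(\bar x)\cdot u=-\beta|u|^2/2$, we have $p\cdot b=0$.

Take a smooth cutoff $\zeta$ in the variable $y$, equal to $1$ on $B_1$ and supported in $B_2$. By \eqref{eq:EL} and summation by parts,
\[
\frac12\sum_{x,z}J_z\,\delta_z\zeta\;m\times\delta_zm=-\sum\zeta\,m\times\Delta_Jm=\sum\zeta\,m\times g .
\]
Divided by $\beta$, the left-hand side tends to $-2\pi\,p\times b\neq0$. The right-hand side is $O(\mu^2r^2+\kappa r)=O(\mu r)=o(\beta)$. This contradiction proves \eqref{eq:neck}.

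By \eqref{eq:neck}, the oscillation of $m$ on $\{K\rho\leqslant|x|\leqslant2/(K\mu)\}$ is at most $CK^{-1/2}$. Together with Step 2 and \eqref{eq:outer}, this gives
\begin{equation}\label{eq:uniform}
R_\infty e=e,\qquad\|m-R_\infty\Phi_{\rho a_\infty,\rho\lambda_\infty}\|_\infty\to0 .
\end{equation}

\smallskip\noindent\textsc{Step 5. The remainder is negligible in the core.} Let $\omega':=\omega_{\rho a_\infty,\rho\lambda_\infty}$. Choose $(R,a,\lambda)$ minimizing $\sum\omega'|m-R\Phi_{a,\lambda}|^2$, with $(R,a/\rho,\lambda/\rho)$ in a fixed compact neighborhood of $(R_\infty,a_\infty,\lambda_\infty)$. By \eqref{eq:uniform}, these parameters converge to $(R_\infty,a_\infty,\lambda_\infty)$. In the notation of Section~\ref{sec:exp} we thus have
\[
\lambda\to\infty,\quad\mu\lambda\to0,\quad Re\to e,\quad\|v\|_\infty\to0,\quad|Dm|\leqslant C/\lambda,
\]
and $\omega'/\omega_{a,\lambda}\to1$ uniformly. Lemma~\ref{lem:lower} applies. The derivatives of $R\Phi_{a,\lambda}$ with respect to the six parameters span the conformal fields, rescaled and rotated by $R$. By minimality, $v$ is orthogonal to them with respect to $\omega'$.

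Put $s^2:=\sigma^2+\lambda^{-2}+\kappa\lambda$. We claim that for every $K$
\begin{equation}\label{eq:core}
\|v\|_\omega^2+\sum_{B_{K\lambda}(a)}|Dv|^2=o(s^2).
\end{equation}
By \eqref{eq:EL} and \eqref{eq:taylor},
\begin{equation}\label{eq:lin}
-\Delta_Jv=|Dm|^2v+\big(D(m+\varphi)\cdot Dv\big)\varphi+\tilde g,\qquad\lambda^2|\tilde g|\leqslant C(\mu^2\lambda^2+\kappa\lambda+\lambda^{-2}).
\end{equation}
Each of $\mu\lambda$, $\sqrt{\kappa\lambda}$ and $1/\lambda$ is $O(s)$ and tends to zero. Hence $\lambda^2|\tilde g|=o(s)$.

Apply Lemma~\ref{lem:limit}(i) to $R^{-1}v/(s+\|v\|_\omega)$, and let $w\in H^1(\Sp;\R^3)$ be the limit. It is orthogonal to the conformal fields. Also $w\cdot\Phi=0$, because $|\varphi\cdot v|\leqslant\|v\|_\infty|v|$. The difference quotients $\lambda\delta_zm$ converge locally uniformly by Step 2. So \eqref{eq:lin} passes to the limit and gives
\[
-\Delta w=\omega w+2(\nabla\Phi:\nabla w)\Phi\quad\text{in }\R^2 .
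\]
Since $C_c^\infty(\R^2)$ is dense in $H^1(\Sp)$, we may test with $w$. We get $\int|\nabla w|^2=\int\omega|w|^2$, and \eqref{eq:gap} forces $w=0$. Therefore $\|v\|_\omega=o(s)$.

Now test \eqref{eq:lin} with $\zeta v$, where $\zeta$ is a cutoff equal to $1$ on $B_{K\lambda}(a)$ and supported in $B_{2K\lambda}(a)$. This gives
\[
\sum\zeta|Dv|^2\leqslant C_K\|v\|_\omega\big(\|Dv\|+\|v\|_\omega+o(s)\big)=o(s^2),
\]
and \eqref{eq:core} follows.

\smallskip\noindent\textsc{Step 6. The virial identity.} Outside $B_{K\lambda}(a)$ we have $1-m_3\leqslant CK^{-2}+o(1)$. Inside, we use \eqref{eq:core} and the bound $\mu^2\lambda^2=o(\sigma^2)$, which follows from \eqref{eq:tail}. As $K$ is arbitrary,
\[
\sum m_3|Dv|^2+\sum(h+km_3)|\mpar|^2=\sigma^2+o(s^2).
\]
We insert this, \eqref{eq:Gm} and \eqref{eq:DMI} into $\cP(m)=0$ and find
\[
8\pi\alpha\lambda^{-2}+\sigma^2=8\pi\gamma(R)\kappa\lambda+o(s^2).
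\]
It follows that $s^2=O(\kappa\lambda)$, which gives the stated bounds on $v$. Finally, \eqref{eq:tail} gives $8\pi\mu^2\lambda^2\ell\leqslant(1+o(1))\sigma^2$. Since $\gamma(R)\leqslant1$, this proves \eqref{eq:balance}.
\end{proof}

In Theorem~\ref{thm:structure} we have $\|Dv\|\to0$ and hence $\cF(m)\to4\pi$. We can therefore fix $C_0$ so large that, whenever $C_0\kappa\leqslant\mu\leqslant1/C_0$,
\begin{equation}\label{eq:quantum}
\text{every stable }m\in\cX\setminus\{e\}\text{ with }(\cF+\cV)(m)\leqslant5\pi\text{ satisfies }\cF(m)\geqslant3\pi .
\end{equation}
We also take $C_0$ so large that \eqref{eq:small} holds, and that \eqref{eq:S} holds with $\theta=\frac15$; the latter is possible by \eqref{eq:dom}. This is the constant in \ref{A1}.

\section{Barrier and threshold (proofs of Theorems~\ref{thm:barrier} and~\ref{thm:threshold})}\label{sec:barrier}

Until the end of the proof of Theorem~\ref{thm:barrier} we work under its hypotheses. Then $\mu\lambda_0\to0$ and \eqref{eq:S} holds. Moreover,
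\begin{equation}\label{eq:kmu}
\kappa\leqslant C\mu .
\end{equation}
To see this, fix a smooth $n:\R^2\to\Sp$, equal to $e$ outside a ball, with $\int n\cdot\curl n<0$. A truncation of $\Phi$ will do. For large $r$, condition \eqref{eq:S} applied to $n(\cdot/r)$ gives $c\kappa r\leqslant C+C\mu^2r^2$. Taking for $r$ a large multiple of $1/\kappa$ yields \eqref{eq:kmu}.

We also record that
\begin{equation}\label{eq:log}
\mu^2\lambda^2\ell=\ep\,(\tau_*t^2+o(1))\qquad\text{if }\lambda/\lambda_0\to t\in(0,\infty).
\end{equation}
Indeed, $\mu^2\lambda_0^2=3\ep\tau/\log(1/\kappa)$. The ratio $\ell/\log(1/\kappa)$ is bounded by \eqref{eq:kmu}, and it tends to $\frac13$ if $\tau_*>0$.

\subsection{Lower bounds}

\begin{lemma}\label{lem:energy}
Let $\lambda/\lambda_0\to t\in(0,\infty)$ and let $m\in\cX$ satisfy $\cE(m)\leqslant4\pi$. Suppose that $v=m-R\Phi_{a,\lambda}$ satisfies
\begin{equation}\label{eq:hyp}
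\|Dv\|\to0,\qquad\|v\|_\omega^2\leqslant\tfrac12\|Dv\|^2+o(\ep).
\end{equation}
Then $Re\to e$ and
\begin{equation}\label{eq:lowerbound}
\cE(m)\geqslant4\pi\big(1+\ep f(t)+2\ep t\,(1-\gamma(R))\big)-o(\ep).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Fphi}, \eqref{eq:Fm} and \eqref{eq:hyp},
\begin{equation}\label{eq:FV}
(\cF+\cV)(m)\geqslant4\pi(1-\alpha\lambda^{-2})+\tfrac14\|Dv\|^2+\tfrac12\mu^2\|\mpar\|^2-o(\ep).
\end{equation}
Lemma~\ref{lem:lower} applies. From \eqref{eq:crude}, \eqref{eq:FV} and $\cE(m)\leqslant4\pi$ we get $\sigma^2\leqslant C\ep$. Since $\mu\lambda\geqslant c\ep$ by \eqref{eq:kmu}, estimate \eqref{eq:tilt} gives $Re\to e$. Now \eqref{eq:DMI}, \eqref{eq:tail} and \eqref{eq:log} yield
\[
\kappa\cH(m)=-8\pi\gamma(R)\ep t+o(\ep),\qquad\tfrac12\mu^2\|\mpar\|^2\geqslant4\pi\ep\tau_*t^2-o(\ep).
\]
Combining these with \eqref{eq:FV} proves \eqref{eq:lowerbound}.
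\end{proof}

The next lemma derives \eqref{eq:hyp} from a single linear condition. It requires no regularity of $m$ at the lattice scale.

\begin{lemma}\label{lem:hersch}
Let $\lambda/\lambda_0\to t\in(0,\infty)$. Let $m\in\cX$ satisfy $\cE(m)\leqslant4\pi$ and $\sum\omega_{a,\lambda}m=0$. If $R\in O(3)$ minimizes $\|m-R\Phi_{a,\lambda}\|_\omega$, then \eqref{eq:hyp} holds.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. We place the origin at $a$.

\smallskip\noindent\textsc{Step 1. The weak limit.} Since $\cE=(1-\theta)(\cF+\cV)+\cQ$ and $\cQ\geqslant0$, the energies $\cF(m)$ are bounded. Lemma~\ref{lem:limit}(i) gives a limit $n\in H^1(\Sp;\Sp)$ with mean zero. The first nonzero eigenvalue of the Laplacian on $\Sp$ is $2$. Hence, as in \cite{Hersch},
\begin{equation}\label{eq:hersch}
F_\infty:=\frac12\int|\nabla n|^2\geqslant\frac12\int\omega|n|^2=4\pi .
\end{equation}
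Equality holds only if $n=R_\infty\Phi$ for some matrix $R_\infty$, which is orthogonal because $|n|=1$.

\smallskip\noindent\textsc{Step 2. Removing the bubble.} We claim that
\begin{equation}\label{eq:Q}
\liminf\cQ(m)\geqslant\theta F_\infty .
\end{equation}
Let $\eta>0$ and $A_K:=B_{4K}\setminus\overline{B}_{K/2}$. By the pigeonhole principle, there are arbitrarily large fixed $K$ such that $\sum_{\lambda A_K}|Dm|^2\leqslant\eta$ along a subsequence. Let $\bar n$ be the mean of $n$ over $A_K$. Let $\zeta$ be a cutoff with values in $[0,1]$, equal to $0$ on $B_{K\lambda}$ and to $1$ outside $B_{2K\lambda}$, with $|\nabla\zeta|\leqslant C/(K\lambda)$. The map $w:=\bar n+\zeta(m-\bar n)$ takes values in the closed unit ball. The strong convergence of $m$ and the Poincar\'e inequality for $n$ on $A_K$ give
\[
\limsup\sum_{B_{3K\lambda}}|Dw|^2\leqslant C\eta .
\]

We project $w$ to the sphere by the averaging method of \cite{HKL}. For $b\in\R^3$ with $|b|<\frac12$, let $\Pi_b$ be the projection onto $\Sp$ along rays from $b$. On the closed unit ball, $|\Pi_bw-\Pi_bw'|\leqslant C|w-w'|/|w-b|$. The integral of $|w-b|^{-2}$ with respect to $b$ is bounded uniformly in $w$. So we can choose $b$ such that $\tilde m:=\Pi_bw$ satisfies $\sum_{B_{3K\lambda}}|D\tilde m|^2\leqslant C\eta+o(1)$.

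The configuration $\tilde m$ belongs to $\cX$ and equals $m$ outside $B_{2K\lambda}$. Passing from $m$ to $\tilde m$ changes $\cV$ by $O(K^2\mu^2\lambda^2)$ and $\kappa\cH$ by $O(K\kappa\lambda)$, and both tend to zero. Hence
\[
0\leqslant\cQ(\tilde m)\leqslant\cQ(m)-\frac\theta2\int_{B_K}|\nabla n|^2+C\eta+o(1).
\]
Letting $K\to\infty$ and $\eta\to0$ proves \eqref{eq:Q}.

It follows that $4\pi\geqslant(1-\theta)\limsup\cF(m)+\theta F_\infty$. On the other hand, $\liminf\cF(m)\geqslant F_\infty\geqslant4\pi$. So $\cF(m)\to4\pi$ and equality holds in \eqref{eq:hersch}. By the choice of $R$, $\|v\|_\omega\to0$. Then \eqref{eq:Fphi} and \eqref{eq:Fm} give $\|Dv\|\to0$.

\smallskip\noindent\textsc{Step 3. Coercivity.} By Poisson summation, $\sum\omega_{a,\lambda}v=-\sum\omega_{a,\lambda}\varphi=O(\lambda^{-4})$. By minimality of $R$, $\sum\omega_{a,\lambda}\,\varphi\times v=0$. Put $s:=\|Dv\|+\lambda^{-2}$, and let $w$ be a limit of $R^{-1}v/s$ given by Lemma~\ref{lem:limit}(i). Then $\int|\nabla w|^2\leqslant1$ and $\int\omega w=\int\omega\,\Phi\times w=0$. Moreover $w\cdot\Phi=0$, because
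\[
\frac1s\sum\omega_{a,\lambda}|\varphi\cdot v|=\frac{\|v\|^2_\omega}{2s}\leqslant C\|v\|_\omega\to0 .
\]
Thus $w$ is orthogonal to the conformal fields. By \eqref{eq:gap},
\[
\|v\|^2_\omega\leqslant(\tfrac13+o(1))s^2\leqslant\tfrac12\|Dv\|^2+C\lambda^{-4},
\]
and $\lambda^{-4}=o(\ep)$.
\end{proof}

\subsection{A collapse path}
With the cutoff $\chi$ from the proof of Lemma~\ref{lem:lower}, we define the truncated profiles
\[
m_{a,\lambda}(x):=\Phi\Big(\frac{x-a}{\lambda\,\chi(\mu|x-a|)}\Big),
\]
with the value $e$ where the cutoff vanishes. They coincide with $\Phi_{a,\lambda}$ on $B_{1/(4\mu)}(a)$, and they belong to $\cX(\Omega)$ if $|a|<1/(2\mu)$. Let $T:=t_+$ if $\tau_*>0$, and $T:=2$ if $\tau_*=0$. Then $T>t_-$ and $f(T)<f(t_-)=\max_{(0,T]}f$. We set $m^0:=m_{0,T\lambda_0}$.

\begin{lemma}\label{lem:path}
We have $\cE(m^0)\leqslant4\pi(1+\ep f(T))+o(\ep)$ and $\cC(m^0)\leqslant4\pi(1+\ep f(t_-))+o(\ep)$.
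\end{lemma}

\begin{proof}
\textsc{Step 1. Shrinking to a fixed radius.} Let $1\leqslant\lambda\leqslant1/(8\mu)$. The difference $v=m_{a,\lambda}-\Phi_{a,\lambda}$ satisfies $\|Dv\|^2+\|v\|_\omega\leqslant C\mu^2\lambda^2$. Also $|m_{a,\lambda}-e|^2\leqslant4\lambda^2/(\lambda^2+|x-a|^2)$. Using \eqref{eq:Fm}, we get
\begin{equation}\label{eq:trial}
(\cF+\cV)(m_{a,\lambda})\leqslant\cF(\Phi_{a,\lambda})+4\pi\mu^2\lambda^2(\ell+C).
\end{equation}
For $m_{a,\lambda}$, the density $\mpar\cdot\curl_dm$ in \eqref{eq:H2} is bounded by $C\lambda^{-1}(1+|x-a|/\lambda)^{-4}$. By dominated convergence,
\begin{equation}\label{eq:trialH}
|\cH(m_{a,\lambda})|\leqslant C\lambda,\qquad\cH(m_{a,\lambda})/\lambda\to-8\pi\quad\text{as }\lambda\to\infty,\ \mu\lambda\to0 .
\end{equation}
Together with \eqref{eq:Fphi} and \eqref{eq:log}, this shows that for every $\eta>0$
\[
\cE(m_{0,t\lambda_0})\leqslant4\pi(1+\ep f(t))+o(\ep)\qquad\text{uniformly for }t\in[\eta,T].
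\]
The case $t=T$ is the first assertion.

Fix $\lambda_1\geqslant1$ such that $\cF(\Phi_{a,\lambda})\leqslant4\pi(1-\frac12\alpha\lambda^{-2})$ for $\lambda\geqslant\lambda_1$. For $\lambda_1\leqslant\lambda\leqslant\eta\lambda_0$ we obtain $\cE(m_{0,\lambda})\leqslant4\pi-2\pi\ep\eta^{-2}+C\ep$, with $C$ independent of $\eta\leqslant1$. For small $\eta$ this is below $4\pi(1+\ep f(t_-))$. It remains to join $m_{0,\lambda_1}$ to $e$ below a fixed level smaller than $4\pi$.

\smallskip\noindent\textsc{Step 2. Crossing the lattice scale.} By \eqref{eq:chord},
\[
N(a,\lambda):=\cF(\Phi_{a,\lambda})=\sum_{x,z}J_z|z|^2\sqrt{P_xP_{x+z}},\qquad P_x(a,\lambda):=\Big(\frac{\lambda}{\lambda^2+|x-a|^2}\Big)^2 .
\]
The function $P_x$ is a Poisson kernel of the hyperbolic half-space: it is annihilated by $\Delta_a+\partial_\lambda^2-\lambda^{-1}\partial_\lambda$. The geometric mean is concave and the series converges locally uniformly. So $N$ is continuous and superharmonic for this operator on $(\R^2/\Lambda)\times(0,\infty)$.

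Choose $N_1$ with $N(0,\lambda_1)<N_1<4\pi$, and consider the component of $\{N<N_1\}$ containing $(0,\lambda_1)$. On it $\lambda$ is bounded above, by \eqref{eq:Fphi}. By the minimum principle, it is not relatively compact. So it contains points $(a_2,\lambda_2)$ with $\lambda_2$ arbitrarily small. We join $(0,\lambda_1)$ to such a point inside the component, lift the path to $\R^2\times(0,\infty)$, and follow the configurations $m_{a,\lambda}$. The path of parameters does not depend on $\kappa$ or $\mu$. Along it, $\cF(m_{a,\lambda})\leqslant N_1+o(1)$.

Let $x_0$ be a site nearest to $a_2$. All other sites are at distance at least $c$ from $a_2$. Keeping the spin at $x_0$ fixed, we decrease $\lambda$ from $\lambda_2$ to $0$ at all other sites. This changes $\cF$ by at most $C\lambda_2$ and turns those spins into $e$. Finally, we rotate the spin at $x_0$ to $e$ along a shortest arc, which does not increase $\cF$.

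Throughout this step $\|m-e\|^2\leqslant C\log(1/\mu)$. By \eqref{eq:dom} and \eqref{eq:kmu}, both $\cV$ and $\kappa\cH$ are $o(1)$. We conclude by fixing $\lambda_2$ so small that $N_1+C\lambda_2<4\pi$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:barrier}}]
\textsc{Step 1. The barycenter vanishes on every collapse path.} Let $\lambda:=t_-\lambda_0$. For $m\in\cX$ we define
\[
b_m(a):=\frac{\sum\omega_{a,\lambda}\,m}{\sum\omega_{a,\lambda}}\quad(a\in\R^2),\qquad b_m(\infty):=e .
\]
The map $m\mapsto b_m$ is continuous from $\cX$ to $C(\R^2\cup\{\infty\};\R^3)$. When $b_m$ has no zero, $b_m/|b_m|$ has a degree. This is a degree by averaging in the spirit of \cite{BN}, taken at one fixed scale.

The functions $a\mapsto b_{m^0}(\lambda_0a)$ converge uniformly to
\[
b(a):=\frac1{8\pi}\int\omega_{a,t_-}(y)\,\Phi_{0,T}(y)\de y .
\]
For $a\neq0$ we have $b(a)\cdot a^\perp>0$, because $\omega_{a,t_-}(y)>\omega_{a,t_-}(-y)$ when $y\cdot a>0$. Since $T>t_-$, the third component of $\Phi_{0,T}$ is smaller than that of $\Phi_{0,t_-}$, whose integral against $\omega_{0,t_-}$ is zero. So $b_3(0)<0$. Finally, $b(\infty)=e$. The map $\Phi$ has the same three properties, so the linear homotopy from $b$ to $\Phi$ has no zero. Thus, for small $\kappa$, the map $b_{m^0}$ has no zero and has degree $\pm1$, whereas $b_e\equiv e$.

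Consequently, every path from $m^0$ to $e$ contains a configuration $m$ with $\sum\omega_{a,\lambda}m=0$ for some $a$. Either $\cE(m)>4\pi$, or Lemmas~\ref{lem:hersch} and~\ref{lem:energy} give \eqref{eq:lowerbound} with $t=t_-$. Since $f(t_-)<0$, we conclude with Lemma~\ref{lem:path} that
\begin{equation}\label{eq:C0}
\cC(m^0)=4\pi(1+\ep f(t_-))+o(\ep).
\end{equation}

\smallskip\noindent\textsc{Step 2. Existence of $m^*$.} Let
\[
E_*:=4\pi\Big(1+\ep\,\frac{f(t_-)+f(T)}2\Big)<4\pi .
\]
Fix $\kappa$ so small that $\cE(m^0)<E_*<\cC(m^0)$ and $\mu\leqslant1/C_0$. Let $\cU$ be the component of $\{m\in\cX(\Omega):\cE(m)<E_*\}$ that contains $m^0$. It is open and path-connected, it does not contain $e$, and $\cE=E_*$ on its boundary. We show that $\cE$ attains its infimum on $\cU$. Any minimizer $m^*$ is then a local minimizer in $\cX(\Omega)$.

Under \ref{A2} this follows from the compactness of $\cX(\Omega)$. Assume \ref{A1}. Ekeland's principle \cite{Ekeland}, applied on $\overline{\cU}$, gives a minimizing sequence $m^j\in\cU$ with
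\begin{equation}\label{eq:PS}
|\mathrm d\cE(m^j)[\xi]|\leqslant o(1)\|\xi\|\quad\text{as }j\to\infty,\qquad\text{for all }\xi\in\ell^2\text{ with }\xi\cdot m^j=0 .
\end{equation}
By \eqref{eq:S} with $\theta=\frac15$, we have $(\cF+\cV)(m^j)\leqslant5\pi$. By \eqref{eq:l2}, $m^j-e$ is bounded in $\ell^2$.

Any pointwise limit of translates of $m^j$ lies in $\cX$ and has $\cF+\cV\leqslant5\pi$. It is also stable. Indeed, fix a finitely supported $\xi$. The variation \eqref{eq:variation} by a translate of $\xi$ changes the energy of $m^j$ by $O(t)$, uniformly in $j$. For small $|t|$ it therefore stays in $\cU$, and lowers the energy by at most $o(1)$. The energy change depends on finitely many spins, so it is nonnegative in the limit.

Suppose that $m^j_3\geqslant\frac12$ everywhere, along a subsequence. Then \eqref{eq:small} and \eqref{eq:PS} give $m^j\to e$ in $\cX$, and so $e\in\cU$, which is false. After translations we may therefore assume that $m^j_3(0)<\frac12$, and that $m^j\to m\neq e$ pointwise. If $m^j_3(x_j)<\frac12$ at sites $x_j\to\infty$, we would obtain a second nontrivial limit. By \eqref{eq:quantum} this would require $\limsup\cF(m^j)\geqslant6\pi$, which is impossible. So $m^j_3\geqslant\frac12$ outside a fixed ball.

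For large $r$, let $\tilde m^j$ be equal to $e$ on $B_r$ and to $m^j$ elsewhere. The field $Y(\tilde m^j)$ vanishes on $B_r$ and is tangent to $m^j$. Outside $B_r$, the gradients of $\cE$ at $\tilde m^j$ and at $m^j$ differ only within the interaction range of $B_r$. By \eqref{eq:small} and \eqref{eq:PS},
\[
c\mu^2\sum_{|x|\geqslant r}|m^j-e|^2\leqslant\cP(\tilde m^j)\leqslant o(1)+C\sum_{||x|-r|\leqslant C}|m^j-e|^2 .
\]
We let $j\to\infty$ and then $r\to\infty$. Since $m-e\in\ell^2$, this shows that $m^j\to m$ in $\cX$. Hence $\cE(m)=\inf_{\cU}\cE<E_*$. For large $j$, the states $m^j$ and $m$ lie in the same component of $\{\cE<E_*\}$. So a translate $m^*$ of $m$ belongs to $\cU$.

\smallskip\noindent\textsc{Step 3. Proof of (i) and (ii).} The states $m^*$ and $m^0$ are joined by a path below the level $E_*$. So $\cC(m^*)=\cC(m^0)$, and (i) follows from \eqref{eq:C0}.

Given a path as in (ii), we precede it by a path in $\cU$ from $m^0$ to $m^*$. By Step 1, the combined path contains a configuration $m$ satisfying \eqref{eq:hyp} and \eqref{eq:lowerbound} with $\lambda=t_-\lambda_0$. Its energy exceeds $E_*$, so it lies on the given path. Comparing \eqref{eq:lowerbound} with (i), we find $\gamma(R)\to1$. As $Re\to e$, we have $R\to I$, and (ii) follows from $\|Dv\|\to0$.

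\smallskip\noindent\textsc{Step 4. Proof of (iii).} We first rewrite \eqref{eq:balance}. Consider any sequence as in Theorem~\ref{thm:structure} with $\liminf\tau>0$. By \eqref{eq:balance},
\[
\mu\lambda\leqslant C\kappa/\mu\leqslant C\kappa^{1/3}\sqrt{\log(1/\kappa)} .
\]
Thus $\ell\geqslant(\frac13-o(1))\log(1/\kappa)$. Dividing \eqref{eq:balance} by $\kappa$, we get
\begin{equation}\label{eq:reduced}
t^{-3}+\tau t\leqslant1+o(1),\qquad t:=\lambda/\lambda_0 .
\end{equation}

Now let $\Omega=\Lambda$ and $\tau_*>0$. Then $\kappa/\mu\to0$, and Theorem~\ref{thm:structure} applies to $m^*$. By \eqref{eq:reduced}, along a subsequence $\lambda/\lambda_0\to t\in[t_-,t_+]$. The bounds on $v$ in Theorem~\ref{thm:structure} imply \eqref{eq:hyp}, so \eqref{eq:lowerbound} holds for $m^*$. On the other hand,
\[
\cE(m^*)\leqslant\cE(m^0)\leqslant4\pi(1+\ep f(t_+))+o(\ep).
\]
Since $f$ is strictly decreasing on $[t_-,t_+]$, we obtain $t=t_+$, $R\to I$ and $\cE(m^*)=4\pi(1+\ep f(t_+))+o(\ep)$. The limits do not depend on the subsequence, and (iii) follows.
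\end{proof}

\begin{remark}[The activation energy in the micromagnetic regime]\label{rem:depth}
Suppose in addition that $\mu\leqslant C\kappa$. Then $\tau_*=0$ and $E_*=4\pi(1-\frac{29}8\ep)$. By \eqref{eq:trial} and \eqref{eq:trialH}, there is a fixed $\eta>0$ such that $\cE(m_{0,\lambda})\leqslant4\pi(1-\frac{19}{10}\kappa\lambda)<E_*$ for $2\lambda_0\leqslant\lambda\leqslant\eta/\mu$. Hence $m_{0,\eta/\mu}\in\cU$ and $\cE(m^*)\leqslant4\pi-c$.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:threshold}}]
If the theorem fails for some $\eta>0$, then (i) or (ii) fails along a sequence with $\mu\to0$ and $\kappa/\mu\to0$.

In the first case we may assume that $\tau\to\tau_*\leqslant\tau_c-\eta$. Assumption \ref{A1} holds eventually. Theorem~\ref{thm:barrier} then provides a local minimizer $m^*\neq e$ with $\cE(m^*)<4\pi$, a contradiction.

In the second case $\tau\geqslant\tau_c+\eta$, and there are stable states $m\neq e$ with $\cE(m)\leqslant8\pi-\eta$. Theorem~\ref{thm:structure} applies, and \eqref{eq:reduced} gives
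\[
(1+\eta/\tau_c)^{3/4}\leqslant\inf_{t>0}\,(t^{-3}+\tau t)\leqslant1+o(1),
\]
again a contradiction.
\end{proof}

\end{document}
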